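\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{restateA}{Theorem \ref{t:main}}
\newtheorem*{restateB}{Theorem \ref{t:cut}}
\newtheorem*{restateC}{Theorem \ref{t:near1}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}^{s}_{\infty}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

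\begin{document}

\title[Topological Hausdorff dimension of fractal percolation]{The phase diagram of the topological Hausdorff dimension of fractal percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(p)$ be the almost sure topological Hausdorff dimension of the non-empty limit set of planar fractal percolation with retention probability $p$. Balka, Buczolich and Elekes proved that for every $d\in[0,2)$ the function $D$ passes above $d$ at some critical probability smaller than $1$.

We determine the shape of $D$. It is zero below the connectivity threshold $p_c$, and we prove that it is an increasing homeomorphism of $[p_c,1]$ onto $[1,2]$. In particular $D(p_c)=1$: the critical limit set contains non-trivial continua, yet the removal of a set of Hausdorff dimension zero makes it totally disconnected.

We also identify $D(p)-1$ with the growth exponent of minimal cuts, and we show that $2-D(p)$ has exact order $(1-p)^{2/3}$ as $p\to1$.
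\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fractal percolation goes back to Mandelbrot \cite{Man}. Fix an integer $n\ge2$ and $p\in(0,1]$. Cut the unit square into $n^2$ congruent squares, retain each independently with probability $p$, and continue in the same way inside every retained square. The points that survive all steps form a compact set $M=M^{(p)}$. It is non-empty with positive probability iff $p>n^{-2}$, which we assume throughout. Its connectedness is described by the following theorem, see also \cite{DM,BC}.

\begin{theorem}[Chayes--Chayes--Durrett, \cite{CCD}]\label{t:CCD}
There is a $p_c\in[n^{-1/2},1)$ such that $M$ is almost surely totally disconnected if $p<p_c$, and has a non-trivial connected component with positive probability if $p\ge p_c$.
\end{theorem}

A way to measure how strongly a space is connected was introduced by Balka, Buczolich and Elekes \cite{BBE}. We write $\dim_t$ and $\dim_H$ for the topological and the Hausdorff dimension, and all dimensions of the empty set are $-1$.

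\begin{definition}
The \emph{topological Hausdorff dimension} $\dim_{tH}X$ of a non-empty metric space $X$ is the infimum of those $d$ for which the open sets $U$ with $\dim_H\partial U\le d-1$ form a basis of $X$.
\end{definition}

They showed that on the event $M\ne\emptyset$ the value of $\dim_{tH}M$ is almost surely a constant, which we denote by $D(p)$. Their main theorem on this model and the accompanying upper estimate read as follows.

\begin{theorem}[Balka--Buczolich--Elekes, {\cite[Section~6]{BBE}}]\label{t:BBE}
To each $d\in[0,2)$ there corresponds a $p_c^{(d)}\in(0,1)$ with $D(p)\le d$ for $p<p_c^{(d)}$ and $D(p)>d$ for $p>p_c^{(d)}$. Moreover, $D(p)\le 2+2\log p/\log n$ for $p>n^{-1/2}$.
\end{theorem}

The other application in \cite{BBE}, to level sets of generic continuous functions, has been extended considerably by Balka \cite{B}. On $D$ we know of no later result. Related work treats the dimensions of the union of the non-trivial components \cite{BCJM} and directed paths that visit many retained squares \cite{GGJ}; see \cite{KT} for a recent survey. Theorem~\ref{t:BBE} leaves the following questions open.

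\begin{problem}\label{p:main}
Which values does $D$ attain? How high does it jump at $p_c$, and does it jump anywhere else? Which of the numbers $p_c^{(d)}$ coincide? How fast does $D(p)$ tend to $2$?
\end{problem}

The goal of this paper is to answer all of them. We now describe the results and where they are proved.

\bigskip

In Sections~\ref{s:usc} and \ref{s:lsc} we show that upper and lower bounds for the dimension survive small changes of $p$. In Section~\ref{s:main} we deduce our main theorem.

\begin{restateA}
The function $D$ vanishes on $(n^{-2},p_c)$ and is an increasing homeomorphism of $[p_c,1]$ onto $[1,2]$. In particular, $D(p_c)=1$. Moreover,
\[
D(q)-D(p)\ge\frac{\log(q/p)}{\log n}\qquad(p_c\le p<q\le1).
\]
\end{restateA}

Thus $p_c^{(d)}=p_c$ exactly when $d\le1$, and for $d\in[1,2)$ the number $p_c^{(d)}$ is the unique solution of $D(p)=d$.

The hard part is continuity from the left, which includes the equality $D(p_c)=1$. We must show that if $D(p)>1$, however slightly, then the connections withstand additional erasures at all scales at once. We first prove that a sufficiently small set is of no help in cutting through a square. The threshold for being sufficiently small is random, and we have no estimate for it. An $L^r$ contraction argument nevertheless allows us to discard the additional erasures one scale at a time.

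\bigskip

The proof also expresses $D$ through the finite stages of the construction. Let $Z_k$ be the least number of squares of side $n^{-k}$ needed to cut off the unit square from its surroundings after $k$ steps of the process in the whole plane (see Definition~\ref{d:Z}).

\begin{restateB}
If $p\ge p_c$ then
\[
D(p)=1+\lim_{k\to\infty}\frac{\log(1+\EE Z_k)}{k\log n}.
\]
\end{restateB}

In Section~\ref{s:near1} we use this formula to find the order of $2-D(p)$ near $p=1$. It is much larger than the linear term given by Theorem~\ref{t:BBE}.

\begin{restateC}
For all $n\ge2$ and $1-10^{-6}\le p\le1$,
\[
\frac{(1-p)^{2/3}}{1200\log n}\le 2-D(p)\le\frac{2100\,(1-p)^{2/3}}{\log n}.
\]
\end{restateC}

We obtain neither a closed formula for $D$ nor a modulus of continuity at $p_c$. Section~\ref{s:problems} contains some open problems.

\section{Preliminaries}

We use the \emph{Hausdorff content}
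\[
\Hs(A)=\inf\Big\{\sum_i(\diam U_i)^s: A\subseteq\bigcup_iU_i\Big\}\qquad(s>0),
\]
with diameters taken in the maximum norm. All other lengths and distances are Euclidean. The content is countably subadditive, has the same null sets as the $s$-dimensional Hausdorff measure, and can be computed with open covers. A \emph{curve} is a continuous map of a compact interval, and we use the same symbol for its range. The $L^r$ norm of a random variable is denoted by $\|\cdot\|_r$.

\begin{theorem}[{\cite[Theorem~3.6 and Section~4]{BBE}}]\label{t:basic}
On separable metric spaces $\dim_{tH}$ is monotone and countably stable for closed sets. For such a space $X\neq\emptyset$ we have $\dim_{tH}X=0$ if $\dim_tX=0$, and $\dim_{tH}X\ge1$ otherwise. Furthermore,
\[
\dim_{tH}X=1+\min\{\dim_HA: A\subseteq X,\ \dim_t(X\setminus A)\le0\}.
\]
\end{theorem}

Together with Theorem~\ref{t:CCD} this gives
\begin{equation}\label{e:jump}
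D=0\text{ on }(n^{-2},p_c)\quad\text{and}\quad D\ge1\text{ on }[p_c,1].
\end{equation}
We also need the following standard facts; for the first two see \cite[1.3.1, 1.2.11]{Eng}.

\begin{fact}\label{f:top}
\begin{enumerate}[(i)]
\item A countable union of closed zero-dimensional subsets of $\R^2$ is zero-dimensional.
\item If $Y\subseteq\R^2$ and $\dim_tY\le0$, then every closed rectangle has a closed subset that misses $Y$ and separates its top from its bottom.
\item A closed subset of a rectangle that separates its top from its bottom contains a continuum meeting both vertical sides.
\item If $\Gamma$ is a closed curve, then the set $U$ of points of $\R^2\setminus\Gamma$ around which $\Gamma$ has non-zero winding number is open, lies in the convex hull of $\Gamma$, and satisfies $\partial U\subseteq\Gamma$.
\end{enumerate}
\end{fact}

For $k\ge0$ let $\cQ_k$ be the family of closed squares of the grid $n^{-k}\Z^2$, the \emph{squares of level $k$}. We write $|Q|$ for the side length of $Q$, and $\lambda Q$ for the concentric closed square of side $\lambda|Q|$. Put $Q_0=[0,1]^2$.

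Give all squares $Q$ of positive level independent \emph{labels} $\xi_Q$, uniformly distributed in $(0,1)$. We call $Q$ \emph{erased} if $\xi_Q>p$, and then its interior is a \emph{hole}. For $0\le j\le k\le\infty$ let $K^j_k$ be the complement in $\R^2$ of the union of the holes with level in $(j,k]$. We abbreviate
\[
K^j=K^j_\infty,\qquad K_k=K^0_k,\qquad K=K^0_\infty .
\]
These sets are closed, $n^jK^j_k$ has the law of $K_{k-j}$, and this law is invariant under the symmetries of $\Z^2$. For $Q\in\cQ_j$ a random object is \emph{$Q$-local} if it is determined by the labels of the squares of level greater than $j$ contained in $3Q$. An example is $K^j_k\cap3Q$. The events below that assert the existence of a curve and a cover are analytic. We work with the completed measure and do not discuss measurability further.

Define
\[
\alpha(p)=\max\{D(p)-1,0\}.
\]
This is a non-decreasing function of $p$. The set $K$ is the union of independent copies of $M$, one in each unit square, and of its intersections with the countably many grid lines. It contains the grid lines of level $0$. Hence Theorem~\ref{t:basic} yields
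\begin{equation}\label{e:K}
\dim_{tH}K=1+\alpha(p)\quad\text{almost surely.}
\end{equation}

\begin{fact}\label{f:cover}
Let $0<s<2$, let $L$ be a positive integer, and let $\Gamma$ be a compact set with $\Hs(\Gamma\cap K)<\eta<1$. Then there is a finite family $\cA$ of squares with levels divisible by $L$ such that $\sum_{Q\in\cA}|Q|^s<4n^{2L}\eta$ and $\Gamma\cap K_k\subseteq\bigcup\cA$ for all large $k$.
\end{fact}

\begin{proof}
Cover $\Gamma\cap K$ by finitely many non-empty open sets $U_i$ with $\sum(\diam U_i)^s<\eta$. By compactness they cover $\Gamma\cap K_k$ for large $k$. Each $U_i$ is covered by four squares $Q$ of level divisible by $L$ with $\diam U_i<|Q|\le n^L\diam U_i$.
\end{proof}

\begin{lemma}\label{l:cheap}
Let $s>0$. Suppose that almost surely for every $\eta>0$ there is an open set $U$ with $Q_0\subseteq U\subseteq3Q_0$ and $\Hs(\partial U\cap K)<\eta$. Then $\alpha(p)\le s$.
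\end{lemma}

\begin{proof}
By scaling and $K\subseteq K^j$, almost surely the same holds for every square $Q$ in place of $Q_0$. Given $i$, choose open sets $Q\subseteq U_Q\subseteq3Q$ with $\sum_Q\Hs(\partial U_Q\cap K)<2^{-i}$, and an open set $G_i\supseteq\bigcup_Q(\partial U_Q\cap K)$ with $\Hs(G_i)<2^{-i}$. The sets $U_Q$ form a basis of the plane, so $\dim_t(K\setminus G_i)\le0$. For $A=K\cap\bigcap_iG_i$ we have $\dim_HA\le s$, and $\dim_t(K\setminus A)\le0$ by Fact~\ref{f:top}(i). Now apply Theorem~\ref{t:basic} and \eqref{e:K}.
\end{proof}

\begin{definition}\label{d:Z}
Let $Z_k$ be the least number of squares of level $k$ that cover $\partial U\cap K_k$ for some open set $U$ with $Q_0\subseteq U\subseteq3Q_0$.
\end{definition}

If $\liminf n^{-ks}\EE Z_k=0$, then Fatou's lemma shows that Lemma~\ref{l:cheap} applies. Therefore
\begin{equation}\label{e:liminf}
\alpha(p)\le\liminf_{k\to\infty}\frac{\log(1+\EE Z_k)}{k\log n}.
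\end{equation}

\section{Stability of upper estimates}\label{s:usc}

\subsection{Preparation}

Fix $s\in(0,2)$. For $F\subseteq\R^2$, a square $Q$ and $x,y\in3Q$ put
\begin{align*}
\rho_{F,Q}(x,y)&=\inf\{\Hs(\gamma\cap F):\gamma\text{ is a curve in $3Q$ from $x$ to $y$}\},\\
\Lambda(F,Q)&=\min\{\rho_{F,Q}(x,y):x,y\in3Q,\ |x-y|\ge|Q|/2\}.
\end{align*}
Each $\rho_{F,Q}$ is a pseudometric with $\rho_{F,Q}(x,y)\le|x-y|^s$, so these functions are equicontinuous. The functions $\rho_{K^j,Q_0}$ increase with $j$, hence they converge uniformly to some $\rho_\infty$. By Kolmogorov's zero-one law, applied at a countable dense set of pairs $(x,y)$, the function $\rho_\infty$ is almost surely deterministic. So there is a constant $h(p,s)\ge0$ such that almost surely
\begin{equation}\label{e:h}
h(p,s)=\lim_{j\to\infty}\Lambda(K^j,Q_0)=\min_{|x-y|\ge1/2}\rho_\infty(x,y).
\end{equation}
This section deals with the case $h(p,s)=0$, and the next one with $h(p,s)>0$.

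\begin{lemma}\label{l:circuit}
If $h(p,s)=0$, then almost surely for every $\eta>0$ there is an open set $U$ with $Q_0\subseteq U\subseteq2Q_0$ and $\Hs(\partial U\cap K)<\eta$.
\end{lemma}

\begin{proof}
There are deterministic $x\ne y$ such that almost surely $\rho_{K^j,Q_0}(x,y)=0$ for all $j$. Let $v=y-x$, and let $R$ be the identity or the rotation by $\pi/2$. We claim that almost surely, for all $k\ge0$ and $z\in\R^2$, the points $z$ and $z+n^{-k}Rv$ are joined by curves $\gamma$ staying within $6n^{-k}$ of $z$ with $\Hs(\gamma\cap K)$ arbitrarily small.

For $w\in n^{-j-k}\Z^2$ the set $w+n^{-k}RK^j$ has the law of $K^{j+k}$, and $K^{j+k}\supseteq K$. This proves the claim, with $5n^{-k}$ in place of $6n^{-k}$, for the points $z=w+n^{-k}Rx$. As $j$ and $w$ vary, these form a countable dense set. For other $z$ add a short segment at each end.

For large $k$ take a closed nearest neighbor path in the lattice generated by $n^{-k}v$ and its rotation which closely follows the boundary of $\frac32Q_0$, and replace its edges by such curves. We obtain a closed curve $\Gamma\subseteq2Q_0\setminus Q_0$ winding once around $Q_0$ with $\Hs(\Gamma\cap K)<\eta$. Fact~\ref{f:top}(iv) provides $U$.
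\end{proof}

\subsection{A finite-size criterion}

Criteria involving finitely many levels are classical for this model, see \cite{CCD,DM,BC}. Here the squares of a cover have different levels, so their choice depends on the configuration inside them. We overcome this by making many independent attempts around each square.

\begin{theorem}\label{t:usc}
If $h(p,s)=0$ and $t>s$, then for every parameter $q$ in a neighborhood of $p$ we have $\EE Z_k=O(n^{kt})$, and hence $\alpha(q)\le t$.
\end{theorem}

\begin{proof}
Fix $j_0\ge3$ such that $(3j+2)n^{-j}\le1/2$ for all $j\ge j_0$. For $k\ge j_0$ let $Y_k$ be the minimum of $\sum_{Q\in\cA}|Q|^s$ over the families $\cA$ of squares that meet $2Q_0$, have levels in $[j_0,k]$, and together cover $\partial U\cap K_k$ for some open $U$ with $Q_0\subseteq U\subseteq2Q_0$. The variables $Y_k$ are uniformly bounded. At the parameter $p$ they tend to $0$ almost surely, by Lemma~\ref{l:circuit} and Fact~\ref{f:cover}.

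Let $\eta>0$ be a number depending only on $n,s,t$, specified below, and choose $k_0$ with $\|Y_{k_0}\|_2<\eta$. Since $\EE Y_{k_0}^2$ is a polynomial in the parameter, this inequality persists for all $q$ near $p$. From now on we work with such a $q$.

Choose $\mu>0$ such that $\EE Z_k\le\mu n^{kt}$ for $k\le k_0$. We prove this inequality for $k>k_0$ by induction. For $S\in\cQ_j$ with $j_0\le j\le k_0$, choose an open set $S\subseteq U_S\subseteq3S$ minimizing the number $Z(S)$ of squares of level $k$ needed to cover $\partial U_S\cap K^j_k$. Then $Z(S)$ is $S$-local and has the law of $Z_{k-j}$.

Let $Q\in\cQ_j$ meet $2Q_0$. For $i=1,\dots,j$ let $\mathcal R_i$ be the ring of the $24i$ squares of level $j$ in $(6i+1)Q$ that touch its boundary. The sums $\sum_{S\in\mathcal R_i}Z(S)$ are independent, and each has expectation at most $24j\mu n^{(k-j)t}$. By Markov's inequality
\[
W_Q=\frac{\min_i\sum_{S\in\mathcal R_i}Z(S)}{24j\mu n^{(k-j)t}}
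\quad\text{satisfies}\quad\PP(W_Q>\lambda)\le\lambda^{-j}.
\]
Let $W$ be the maximum of $W_Q$ over all these $j$ and $Q$. For $\lambda\ge2n^2$ we have
\[
\PP(W>\lambda)\le\sum_{j\ge3}9n^{2j}\lambda^{-j}\le18(n^2/\lambda)^3,
\]
so $\|W\|_2\le C_1$ with $C_1$ depending only on $n$.

Using a minimizing index $i$, put $V_Q=(6i+1)Q\cup\bigcup_{S\in\mathcal R_i}U_S$. This set is open, $Q\subseteq V_Q\subseteq3Q_0$ by the choice of $j_0$, and $\partial V_Q\subseteq\bigcup_{S\in\mathcal R_i}\partial U_S$. Let $U$ and $\cA$ realize $Y_{k_0}$, and let $U'=U\cup\bigcup_{Q\in\cA}V_Q$. As $\partial U\cap K_k\subseteq\bigcup\cA\subseteq U'$, the set $\partial U'\cap K_k$ is covered by the sets $\partial V_Q\cap K_k$ with $Q\in\cA$. Consequently
\[
Z_k\le C_2\,\mu n^{kt}\,WY_{k_0},\qquad\text{where }C_2=24\max_jjn^{-j(t-s)}.
\]
With $\eta=1/(C_1C_2)$ the Cauchy--Schwarz inequality gives $\EE Z_k\le\mu n^{kt}$. The bound on $\alpha(q)$ follows from \eqref{e:liminf}.
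\end{proof}

\section{Stability of lower estimates}\label{s:lsc}

The goal of this section is the following counterpart of Theorem~\ref{t:usc}.

\begin{theorem}\label{t:lsc}
If $h(p,s)>0$ and $0<t<s$, then $\alpha(p-\varepsilon)\ge t$ for some $\varepsilon>0$.
\end{theorem}

Throughout the section $h=h(p,s)>0$, and holes and the sets $K$, $K^j$ refer to the parameter $p$.

\subsection{Small sets do not help to cut}

For $Q\in\cQ_m$ the grid of level $m$ divides $3Q$ into finitely many vertices, open edges and open squares. Any union of these is called a \emph{pattern}. Patterns will account for everything that happens at the levels up to $m$. The next lemma is a finiteness statement, similar in spirit to Meester's theorem \cite{Me} that only finitely many components cross the unit square.

\begin{lemma}\label{l:gap}
There are almost surely positive $Q$-local random variables $g_Q$, given for all squares $Q$ by the same function of the rescaled labels, with the following property. Let $Q\in\cQ_m$, let $V$ be a pattern, and let $F=K^m\setminus V$. Let $\sigma$ be a curve in $3Q$ that meets $Q$, has both ends on $\partial(3Q)$, and satisfies $\Hs(\sigma\cap F)<g_Q|Q|^s$. Then $\sigma$ passes through a point $z$ before its first visit to $Q$ and a point $z'$ after its last visit to $Q$ such that $\rho_{F,Q}(z,z')=0$.
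\end{lemma}

\begin{proof}
By \eqref{e:h} and scaling, almost surely there is a least $J\ge m$ with $\Lambda(K^J,Q)>h|Q|^s/2$. Let $H$ be the union of the holes in $3Q$ with level in $(m,J]$. Inside $3Q$ we have $F=K^J\setminus(V\cup H)$. The set $V\cup H$ is a finite union of convex sets disjoint from $F$, so $\rho_{F,Q}$ takes only finitely many values on pairs of its points. Define $g_Q|Q|^s$ as the minimum of $h|Q|^s/2$ and of all positive values that arise in this way from the finitely many patterns.

Consider the part of $\sigma$ up to its first visit to $2Q$. Its ends are at least $|Q|/2$ apart. If it missed $V\cup H$, then it would meet $F$ and $K^J$ in the same set, whose content exceeds $h|Q|^s/2\ge g_Q|Q|^s$. So it contains a point $z\in V\cup H$. In the same way the part from the last visit to $2Q$ onwards contains a point $z'\in V\cup H$. Finally, $\rho_{F,Q}(z,z')<g_Q|Q|^s$, which forces $\rho_{F,Q}(z,z')=0$.
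\end{proof}

\begin{definition}
A \emph{crossing} is a curve in $3Q_0$ from its left side to its right side. A set $E\subseteq\R^2$ is a \emph{gate} if for every $\eta>0$ there is a crossing $\gamma$ with $\Hs((\gamma\cap K)\setminus E)<\eta$. A square $Q$ is \emph{inner} if $3Q\subseteq3Q_0$.
\end{definition}

Clearly every superset of a gate is a gate.

\begin{lemma}\label{l:clean}
Let $Q\in\cQ_m$ be inner and let $B$ be a union of squares of level $m$. If $B\cup E$ is a gate and $\Hs(E\cap\inter3Q)<g_Q|Q|^s$, then $B\cup(E\setminus Q)$ is a gate.
\end{lemma}

\begin{proof}
Let $V$ be the part of $3Q$ covered by $B$ and by the holes of level at most $m$. This is a pattern, and $F=K^m\setminus V$ agrees with $K\setminus B$ in $3Q$. Let $0<\eta<g_Q|Q|^s-\Hs(E\cap\inter3Q)$, and choose a crossing $\gamma$ with $\Hs((\gamma\cap K)\setminus(B\cup E))<\eta$.

The ends of $\gamma$ lie outside $\inter3Q$. By uniform continuity, only finitely many of its excursions into $\inter3Q$ reach $Q$. Each of these, together with its two ends, satisfies the hypothesis of Lemma~\ref{l:gap}. Replace its part between $z$ and $z'$ by another curve in $3Q$, in such a way that the new parts together meet $F$ in a set of content less than $\eta$. The parts of $\gamma$ that we kept miss $Q$. Hence the new crossing $\gamma'$ satisfies
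\[
\Hs\big((\gamma'\cap K)\setminus(B\cup(E\setminus Q))\big)<2\eta. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:lsc}}

We begin by choosing the constants. Put $r=4/s$, and take $N=n^L$ so large that
\begin{equation}\label{e:N}
18N^{-s}\le N^{-t}\quad\text{and}\quad100N^{-s/2}\le1.
\end{equation}
The bounded variable $\Lambda=\Lambda(K,Q_0)$ is positive with positive probability. Indeed, this is true of $\Lambda(K^j,Q_0)$ for some $j$, and the independent event that no square of level at most $j$ in $3Q_0$ is erased has positive probability. As $g_{Q_0}>0$ almost surely, we can choose $\beta$ such that
\begin{equation}\label{e:beta}
0<\beta<\|\Lambda\|_r\quad\text{and}\quad\PP(g_{Q_0}\le\sqrt\beta)+18\sqrt\beta\le N^{-2r}.
\end{equation}
Finally, choose $0<\varepsilon<p-n^{-2}$ with $2N^2\varepsilon\le(\beta/2)^r$.

The members of $\cD_i=\cQ_{iL}$ are the squares of \emph{generation} $i$. We write $Q\prec P$ if $P\in\cD_i$, $Q\in\cD_{i+1}$ and $Q\subseteq P$. In this case $5Q\subseteq3P$. Given numbers $(x_Q)_{Q\in\cD_i}$, let $x_Q^*$ be the sum of $x_{Q'}$ over the nine squares $Q'\in\cD_i$ in $3Q$.

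Call $P\in\cD_i$ \emph{marked} if it contains a square $S$ with level in $(iL,(i+1)L]$ and $p-\varepsilon<\xi_S\le p$. This has probability at most $2N^2\varepsilon$. For a fixed $k$ define $b_Q=b_Q^{(k)}$ on the generations $k,k-1,\dots,0$ by setting $b_Q=0$ on $\cD_k$ and
\[
y_Q=b_Q\one\{2b_Q^*\ge g_Q\},\qquad
b_P=\one\{P\text{ is marked}\}+N^{-s}\sum_{Q\prec P}y_Q.
\]
The number $b_P$ will bound what remains of the additional erasures in $P$ after Lemma~\ref{l:clean} has been used at all finer scales. By induction $b_P$ is $P$-local, and $y_Q$ depends only on labels of squares contained in $5Q$.

\begin{lemma}\label{l:moment}
We have $\|b_P\|_r\le\beta$ for every $k$ and every $P$ of generation at most $k$.
\end{lemma}

\begin{proof}
This is clear in generation $k$. Assume it in generation $i+1$, and let $P\in\cD_i$. For $Q\prec P$, Markov's inequality and \eqref{e:beta} give
\[
\PP(y_Q>0)\le\PP(g_Q\le\sqrt\beta)+\PP(2b^*_Q>\sqrt\beta)\le N^{-2r}.
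\]
Divide the $N^2$ squares $Q\prec P$ into $25$ classes according to their coordinates modulo $5$. Within a class $\mathcal C$ the variables $y_Q$ are independent. Let $\nu_Q$ be the number of $Q'\in\mathcal C\setminus\{Q\}$ with $y_{Q'}>0$. Then
\[
\EE(1+\nu_Q)^{r-1}\le1+N^{2(r-1)}\PP(\nu_Q>0)\le2.
\]
H\"older's inequality, applied to the non-zero terms only, and independence yield
\[
\EE\Big(\sum_{Q\in\mathcal C}y_Q\Big)^r\le\sum_{Q\in\mathcal C}\EE\big(y_Q^r(1+\nu_Q)^{r-1}\big)\le2N^2\beta^r.
\]
Since $2/r=s/2$, we conclude from \eqref{e:N} that
\[
\|b_P\|_r\le\frac\beta2+25N^{-s}(2N^2)^{1/r}\beta\le\frac\beta2+50N^{-s/2}\beta\le\beta. \qedhere
\]
\end{proof}

\begin{lemma}\label{l:transfer}
If $\alpha(p-\varepsilon)<t$, then almost surely $\Lambda\le\liminf_{k\to\infty}b^{(k)}_{Q_0}$.
\end{lemma}

\begin{proof}
Let $K'$ and $K'_k$ be the sets corresponding to $K$ and $K_k$ for the parameter $p-\varepsilon$. By \eqref{e:K} and Theorem~\ref{t:basic}, almost surely there is a set $A$ with $\mathcal H^t_\infty(A)=0$ and $\dim_t(K'\setminus A)\le0$. By Fact~\ref{f:top}(ii) and (iii), the rectangle $[-1,2]\times[\frac13,\frac23]$ contains a continuum which joins its vertical sides and meets $K'$ only in $A$. If $G\supseteq A$ is open, then $G\cup(\R^2\setminus K')$ is a neighborhood of this continuum. So the rectangle contains crossings $\Gamma$ with $\mathcal H^t_\infty(\Gamma\cap K')$ arbitrarily small.

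Let $\eta>0$. By Fact~\ref{f:cover} we can fix such a $\Gamma$ and a finite family $\cA\subseteq\bigcup_i\cD_i$ with $\sum_{S\in\cA}|S|^t<\eta$ and $\Gamma\cap K'_{kL}\subseteq\bigcup\cA$ for all large $k$. Fix any such $k$ that exceeds all generations occurring in $\cA$. Let $\cE$ consist of those squares of generation less than $k$ which meet $\Gamma$ and are marked or belong to $\cA$. Every point of $K\setminus K'_{kL}$ lies in a marked square of generation less than $k$. Thus $\Gamma\cap K\subseteq\bigcup\cE$, and $\bigcup\cE$ is a gate. Note that $\bigcup\cE\subseteq\R\times[0,1]$.

To keep track of $\cA$, set $a_Q=0$ on $\cD_k$, and for the earlier generations put
\[
a_P=\one\{P\in\cA\}+2N^{-s}\sum_{Q\prec P}a_Q^*.
\]
Then $\sum_{P\in\cD_i}a_P=\#(\cA\cap\cD_i)+18N^{-s}\sum_{Q\in\cD_{i+1}}a_Q$, so \eqref{e:N} implies
\begin{equation}\label{e:a}
a_{Q_0}\le\sum_{S\in\cA}|S|^t<\eta.
\end{equation}

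We construct families $\cE=\cE_k\supseteq\dots\supseteq\cE_0$ such that $\bigcup\cE_i$ is a gate and
\begin{equation}\label{e:ind}
\sum_{S\in\cE_i,\ S\subseteq Q}|S|^s\le(a_Q+b_Q)|Q|^s\quad\text{for every inner }Q\in\cD_i.
\end{equation}
For $i=k$ the sum is empty. Suppose that $\cE_i$ is given and $i\ge1$. Consider one after the other those $Q\in\cD_i$ which lie in an inner $P\in\cD_{i-1}$ and satisfy $a_Q^*+b_Q^*<g_Q$. For each of them discard from the current family all members contained in $Q$. Let $\cE_{i-1}$ be the resulting family.

Each of these steps preserves the gate property. Indeed, let $B$ be the union of the current members of generation less than $i$, and $E$ the union of the others. A member of the second kind that meets $\inter3Q$ lies in one of the nine squares of generation $i$ in $3Q$. These are inner because $5Q\subseteq3P$. So \eqref{e:ind} gives $\Hs(E\cap\inter3Q)\le(a^*_Q+b^*_Q)|Q|^s<g_Q|Q|^s$, and Lemma~\ref{l:clean} applies.

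Now let $P\in\cD_{i-1}$ be inner. For $Q\prec P$ we have
\[
|Q|^{-s}\sum_{S\in\cE_{i-1},\ S\subseteq Q}|S|^s\le(a_Q+b_Q)\one\{a_Q^*+b_Q^*\ge g_Q\}\le2a_Q^*+y_Q.
\]
The last inequality is clear if $2b_Q^*\ge g_Q$. Otherwise $a_Q^*+b_Q^*\ge g_Q$ implies $b_Q\le b_Q^*<a_Q^*$, and it follows again. Multiply by $N^{-s}$, sum over $Q\prec P$, and add $1$ if $P\in\cE_{i-1}$. This gives \eqref{e:ind} for $i-1$.

Finally, take a crossing $\gamma$ with $\Hs((\gamma\cap K)\setminus\bigcup\cE_0)<\eta$. It has a subcurve which joins the two boundary lines of the strip $(0,1)\times\R$ and otherwise stays in the strip. The members of $\cE_0$ that meet the strip lie in the inner square $Q_0$. Therefore \eqref{e:ind} and \eqref{e:a} yield $\Lambda\le2\eta+b_{Q_0}^{(k)}$. This holds for all large $k$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lsc}]
If $\alpha(p-\varepsilon)<t$, then Lemmas~\ref{l:moment} and \ref{l:transfer} and Fatou's lemma give $\|\Lambda\|_r\le\beta$. This contradicts \eqref{e:beta}.
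\end{proof}

\section{The phase diagram}\label{s:main}

First we combine the two preceding sections.

\begin{lemma}\label{l:cont}
The function $\alpha$ is continuous on $(n^{-2},1]$, and
\[
\alpha(p)=\lim_{k\to\infty}\frac{\log(1+\EE Z_k)}{k\log n}.
\]
\end{lemma}

\begin{proof}
Let $\alpha(p)<s<2$. Theorem~\ref{t:lsc} and monotonicity exclude $h(p,s)>0$. So Theorem~\ref{t:usc} applies for every $t>s$. It shows that $\limsup_{q\to p}\alpha(q)\le s$, and that the upper limit of the displayed quotient is at most $s$. In view of \eqref{e:liminf}, this proves the formula and upper semicontinuity.

Let $0<s<\alpha(p)$. Now Theorem~\ref{t:usc} excludes $h(p,s)=0$, so Theorem~\ref{t:lsc} and monotonicity give $\liminf_{q\to p}\alpha(q)\ge s$. As $\alpha\ge0$, lower semicontinuity follows.
\end{proof}

By \eqref{e:jump} we obtain the following.

\begin{theorem}\label{t:cut}
If $p\ge p_c$ then
\[
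D(p)=1+\lim_{k\to\infty}\frac{\log(1+\EE Z_k)}{k\log n}.
\]
\end{theorem}

We can now prove the main theorem. Strict monotonicity comes from the well-known device of intersecting a set with an independent fractal percolation, see Hawkes \cite{Ha} and Lyons \cite{Ly}.

\begin{theorem}\label{t:main}
The function $D$ vanishes on $(n^{-2},p_c)$ and is an increasing homeomorphism of $[p_c,1]$ onto $[1,2]$. In particular, $D(p_c)=1$. Moreover,
\[
D(q)-D(p)\ge\frac{\log(q/p)}{\log n}\qquad(p_c\le p<q\le1).
\]
\end{theorem}

\begin{proof}
By \eqref{e:jump} we have $\alpha=0$ below $p_c$ and $D=1+\alpha$ on $[p_c,1]$. Lemma~\ref{l:cont} shows that $D(p_c)=1$ and that $D$ is continuous on $[p_c,1]$. Clearly $D(1)=2$, so only the inequality remains.

Put $\kappa=\log(q/p)/\log n$. Run independent processes with parameters $q$ and $p/q$, with limit sets $M'$ and $M''$. Retaining the squares that are retained by both gives a copy $M\subseteq M'\cap M''$ of $M^{(p)}$. Condition on the first process, and choose $A\subseteq M'$ with $\dim_HA\le D(q)-1$ and $\dim_t(M'\setminus A)\le0$. Then $\dim_t(M\setminus A)\le0$ as well.

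A set of diameter less than $n^{-k}$ meets at most four squares of level $k$, each of which survives $k$ steps of the second process with probability $n^{-k\kappa}$. So any set $U$ meets $M''$ with probability at most $C(\diam U)^\kappa$. For $u\ge\kappa$ and every cover $\{U_i\}$ of $A$ by non-empty open sets we get
\[
\EE\sum_{U_i\cap M''\ne\emptyset}(\diam U_i)^{u-\kappa}\le C\sum_i(\diam U_i)^u,
\]
and the right-hand side can be made arbitrarily small if $u>D(q)-1$.

If $\kappa>D(q)-1$, then $u=\kappa$ shows that $A\cap M''=\emptyset$ almost surely. Then $M$ is almost surely totally disconnected, contrary to $p\ge p_c$. Hence $\kappa\le D(q)-1$, and letting $u$ decrease to $D(q)-1$ we find that $\dim_H(A\cap M)\le D(q)-1-\kappa$ almost surely. Theorem~\ref{t:basic} gives $D(p)\le D(q)-\kappa$.
\end{proof}

\begin{corollary}\label{c:thresholds}
We have $p_c^{(d)}=p_c$ for $0\le d\le1$. The map $d\mapsto p_c^{(d)}$ is a strictly increasing Lipschitz bijection of $[1,2)$ onto $[p_c,1)$, and $D(p_c^{(d)})=d$ for $d\in[1,2)$.
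\end{corollary}

\section{The dimension for $p$ close to $1$}\label{s:near1}

In this section we answer the last question of Problem~\ref{p:main}. We have not tried to optimize the constants.

\begin{theorem}\label{t:near1}
For all $n\ge2$ and $1-10^{-6}\le p\le1$,
\[
\frac{(1-p)^{2/3}}{1200\log n}\le 2-D(p)\le\frac{2100\,(1-p)^{2/3}}{\log n}.
\]
\end{theorem}

By Corollary~\ref{c:thresholds} it follows that $1-p_c^{(d)}$ has exact order $((2-d)\log n)^{3/2}$ as $d\to2$. In the proof we write $\varepsilon=1-p$, and we may assume $\varepsilon>0$.

\subsection{The upper estimate of $D(p)$}

At every scale we bend a curve slightly so that it passes through more holes. Balancing such a gain against the quadratic cost of the detour is the idea behind the bound of Ding and Goswami \cite{DG} for Liouville first passage percolation.

\begin{proof}[Proof of the first inequality of Theorem \ref{t:near1}]
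Put $\ell=100\varepsilon^{-2/3}$ and let $k_1$ be large. We modify a closed polygonal curve in stages $k=k_1,k_1+2,\dots$. The curve $\Gamma_k$ before stage $k$ is determined by the labels of level less than $k$. It consists of parts lying in holes and of \emph{active} segments, each of length at least $\ell n^{-k}$. Initially it is $\partial(2Q_0)$, with all four sides active.

We describe stage $k$ using $n^{-k}$ as the unit of length. Cut the active segments into pieces with lengths in $[\ell,2\ell]$. For a piece $[x,y]$ of length $\lambda$, consider the rectangle of those points which project to its middle third and lie within $\sqrt\ell/3$ of it. The number of squares of level $k$ centered in this rectangle is at least
\[
(\ell/3-2)(2\sqrt\ell/3-2)\ge\ell^{3/2}/12\ge1/\varepsilon.
\]
So with conditional probability greater than $1/2$ one of them is erased. In that case choose one by a fixed rule, let $z$ be its center, and replace $[x,y]$ by $[x,z]\cup[z,y]$. The length increases by at most $1/3$. The part at distance less than $1/2$ from $z$ lies in a hole and has length $1$, and we declare the two remaining segments active. They have length at least $\ell/3-1/2\ge\ell n^{-2}$, as required for the next stage. If none of the squares is erased, the piece stays active.

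The expected decrease of active length in the piece is at least $1/3\ge\lambda/(6\ell)$. Returning to the original unit, the expected active length of $\Gamma_k$ is therefore $O(e^{-k/(12\ell)})$. Covering $\Gamma_k\cap K$ by the pieces of stage $k$ we get
\[
\EE\,\Hs(\Gamma_k\cap K)=O\big(n^{k(1-s)}e^{-k/(12\ell)}\big).
\]
Stage $k$ moves the suitably parametrized curve by at most $\sqrt\ell\,n^{-k}$. Hence, if $k_1$ is large, every $\Gamma_k$ lies in $3Q_0\setminus Q_0$ and winds once around $Q_0$. Fatou's lemma, Fact~\ref{f:top}(iv) and Lemma~\ref{l:cheap} now give $\alpha(p)\le s$ for every $s>1-1/(12\ell\log n)$.
\end{proof}

\subsection{The lower estimate of $D(p)$}

We control all chains of holes simultaneously by a supermartingale. Put $\delta=420\varepsilon^{2/3}$ and $u=1-4\delta$. Then
\begin{equation}\label{e:delta}
\delta\le\frac1{16},\qquad nu\ge\frac32,\qquad 26e^4\varepsilon\le\frac{\delta^{3/2}}6.
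\end{equation}

\begin{fact}\label{f:sum}
For every unit vector $\omega$, every $w\in\R^2$ and $0<\theta\le1$,
\[
\sum_{v\in w+\Z^2}\exp\big(-|v|+(1-\theta)\langle v,\omega\rangle\big)\le26\,\theta^{-3/2}.
\]
\end{fact}

\begin{proof}
The exponent is $2$-Lipschitz in $v$, so the sum is at most $e^{\sqrt2}$ times the corresponding integral over $\R^2$. In polar coordinates the integral is seen to be $2\pi(1-(1-\theta)^2)^{-3/2}\le2\pi\theta^{-3/2}$.
\end{proof}

\begin{definition}
For squares $S,S'$ with centers $z,z'$ let $\Delta(S,S')=|z-z'|-|S|-|S'|$ if this number is at least $\min\{|S|,|S'|\}$, and let $\Delta(S,S')=0$ otherwise. For a sequence of squares put $\Delta(S_0,\dots,S_j)=\sum_{i=1}^j\Delta(S_{i-1},S_i)$.
\end{definition}

Thus $\Delta\ge0$ and
\begin{equation}\label{e:Delta}
|z-z'|-|S|-|S'|-\min\{|S|,|S'|\}\le\Delta(S,S')\le\dist(S,S').
\end{equation}

\begin{lemma}\label{l:onegap}
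If $S,S'$ have levels less than $m$ and $\Delta(S,S')>0$, then
\[
\sum_{j\ge0}\ \sum_{S_1,\dots,S_j\in\cQ_m}\varepsilon^j\exp\Big(n^m\big(u\Delta(S,S')-\Delta(S,S_1,\dots,S_j,S')\big)\Big)\le1.
\]
\end{lemma}

\begin{proof}
Use $n^{-m}$ as the unit of length, and assume by symmetry that $|S|\le|S'|$. Put $\Delta_0=\Delta(S,S')$ and $T=|z-z'|-|S'|=\Delta_0+|S|$. Then $1\le T\le2\Delta_0$. Let $\theta=\max\{\delta,1/T\}$, and let $\omega$ be the unit vector pointing from $z$ to $z'$.

For $j\ge1$ let $z_i$ be the center of $S_i$, let $z_0=z$, and put $v_i=z_i-z_{i-1}$. By \eqref{e:Delta} we have $\Delta(S,S_1)\ge|v_1|-|S|-2$ and $\Delta(S_{i-1},S_i)\ge|v_i|-3$ for $2\le i\le j$. Since $|z'-z_j|-|S'|\ge T-\sum_i\langle v_i,\omega\rangle$ and $\Delta\ge0$, we also have
\[
\Delta(S_j,S')\ge(1-\theta)\Big(T-\sum_i\langle v_i,\omega\rangle\Big)-2.
\]
Adding these inequalities gives
\[
\Delta_0-\Delta(S,S_1,\dots,S_j,S')\le\theta T+\sum_{i=1}^j\big(4-|v_i|+(1-\theta)\langle v_i,\omega\rangle\big).
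\]
By Fact~\ref{f:sum} and \eqref{e:delta}, the sum in the lemma multiplied by $e^{4\delta\Delta_0}$ is therefore at most
\[
1+e^{\theta T}\sum_{j\ge1}\big(26e^4\varepsilon\theta^{-3/2}\big)^j\le1+e^{\theta T}\frac{\delta}{5\theta}.
\]
The right-hand side equals $1+e^{\delta T}/5$ if $\delta T\ge1$, and $1+e\delta T/5$ otherwise. In both cases it is at most $e^{2\delta T}\le e^{4\delta\Delta_0}$.
\end{proof}

\begin{proof}[Proof of the second inequality of Theorem \ref{t:near1}]
Fix $m_0$ so large that $n^{m_0}\ge8$ and $n^{m_0}/2\ge C_0+1$, where $C_0=\log(162n^{4m_0})$. A \emph{history} up to level $m\ge m_0$ is a list $(\sigma_{m_0},\dots,\sigma_m)$ of finite sequences of squares such that
\begin{enumerate}[(i)]
\item $\sigma_{m_0}$ is a pair of squares of level $m_0$ in $3Q_0$ with $\Delta(\sigma_{m_0})\ge1/2$;
\item $\sigma_i$ arises from $\sigma_{i-1}$ by inserting distinct erased squares of level $i$, possibly none, and only between consecutive terms $S,S'$ with $\Delta(S,S')>0$.
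\end{enumerate}
Let $X_m$ be the sum, over all histories up to level $m$, of
\[
\exp\Big(\sum_{i=m_0+1}^mn^i\big(u\Delta(\sigma_{i-1})-\Delta(\sigma_i)\big)\Big).
\]
Any $j$ distinct squares of level $m$ are all erased with probability $\varepsilon^j$, independently of the earlier levels. Once we drop the requirement of distinctness, the resulting sum over the extensions of a given history factors into sums of the kind in Lemma~\ref{l:onegap}. Hence $(X_m)$ is a non-negative supermartingale, with $X_{m_0}\le81n^{4m_0}$. By the maximal inequality, $\sup_mX_m\le e^{C_0}$ with probability at least $1/2$. This event is independent of the labels of level at most $m_0$. So with positive probability it occurs and no square of level at most $m_0$ in $3Q_0$ is erased. We work on this event and bound $Z_k$ from below for all $k>m_0$.

Let $U$ and a family $\mathcal Z$ of squares realize $Z_k$. By Fact~\ref{f:top}(iii), the set $\partial U$ contains a continuum joining a point $x$ on the left side of $[0,1]\times[1,2]$ to a point $y$ on its right side. This continuum is covered by $\mathcal Z$ and the erased squares of level at most $k$ in $3Q_0$. So these squares include a chain from $x$ to $y$ of distinct squares in which consecutive ones intersect. Let $S_1,\dots,S_j$ be the members of the chain that are not in $\mathcal Z$, in their order. They are erased and have levels in $(m_0,k]$. Choose squares $S_0\ni x$ and $S_{j+1}\ni y$ of level $m_0$ in $3Q_0$. Then $\Delta(S_0,S_{j+1})\ge1/2$ and
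\[
\sum_{i=1}^{j+1}\dist(S_{i-1},S_i)\le\sqrt2\,n^{-k}Z_k.
\]

Put $\sigma_{m_0}=(S_0,S_{j+1})$. Obtain $\sigma_i$ from $\sigma_{i-1}$ by inserting, between any two consecutive terms $S_a,S_b$ with $\Delta(S_a,S_b)>0$, all $S_c$ of level $i$ with $a<c<b$, in their order. This defines a history up to level $k$. If some $S_c$ is omitted at its own level, then it lies between two consecutive terms with $\Delta=0$, and these remain consecutive ever after. So any two consecutive terms of $\sigma_k$ with $\Delta>0$ are consecutive in $(S_0,\dots,S_{j+1})$. By \eqref{e:Delta} we obtain $n^k\Delta(\sigma_k)\le\sqrt2Z_k$.

Let $T_m=\sum_{i=m_0+1}^mn^i\Delta(\sigma_i)$. For $m_0<m\le k$ the bound $X_m\le e^{C_0}$ gives
\[
nu\big(n^{m_0}\Delta(\sigma_{m_0})+T_{m-1}\big)-T_m\le C_0.
\]
By the choice of $m_0$ this implies $T_m\ge nuT_{m-1}+1$. Since $nu\ge3/2$, we get
\[
\sqrt2Z_k\ge T_k-T_{k-1}\ge\tfrac13T_k\ge\tfrac13(nu)^{k-m_0-1}.
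\]
Thus $\EE Z_k\ge c(nu)^k$ for some $c>0$ and all $k>m_0$. Lemma~\ref{l:cont} yields $\alpha(p)\ge\log(nu)/\log n>0$, and so
\[
D(p)=1+\alpha(p)\ge2+\frac{\log(1-4\delta)}{\log n}\ge2-\frac{5\delta}{\log n}. \qedhere
\]
\end{proof}

\section{Open Problems}\label{s:problems}

Theorem~\ref{t:main} bounds $D(p)-1$ from below by a multiple of $p-p_c$. We have no quantitative upper bound near $p_c$, because we do not control the law of $g_Q$.

\begin{problem}
Find the order of $D(p)-1$ as $p$ decreases to $p_c$.
\end{problem}

At the other end of the interval only the constant is missing.

\begin{problem}
Does $(2-D(p))(1-p)^{-2/3}$ converge as $p\to1$?
\end{problem}

Lemma~\ref{l:gap} is about curves, and curves separate only in the plane.

\begin{problem}
Is the topological Hausdorff dimension of non-empty critical fractal percolation in $[0,1]^m$ equal to $1$ for $m\ge3$ as well?
\end{problem}

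\end{document}
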